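\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\NC}{\operatorname{NC}}

\begin{document}

\begin{center}
{\LARGE\bf Flat bundles on astheno-K\"ahler manifolds\\[2mm] and projective varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract.} Up to the determinant, the passage from simple flat bundles to Higgs bundles is known to extend from compact K\"ahler manifolds to compact astheno-K\"ahler manifolds. In this paper, we show that, apart from solvable monodromy, the extended correspondence is always induced from an algebraic variety. We prove that every Zariski dense representation of the fundamental group of a compact astheno-K\"ahler manifold in a complex semisimple group factors, after a finite \'etale covering and a modification, through a projective manifold of general type. No cohomological assumption is made. Along the way, we construct Hermitian harmonic maps into Bruhat--Tits buildings, and we prove a Lefschetz theorem which replaces the missing Albanese map. As an application, all complex linear representations are virtually solvable on the general fibre of the algebraic reduction.

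\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n\geq 2$. A Hermitian metric $\omega$ on $X$ is called astheno-K\"ahler if $\partial\bar\partial\omega^{n-2}=0$. This is no condition when $n=2$, and it is the pluriclosed condition when $n=3$. Given a flat bundle $(E,D)$ and a Hermitian metric $H$ on $E$, write
\begin{equation}
D=D_H+\theta+\theta^{*},
\end{equation}
where $D_H=\partial_H+\bar\partial_H$ is unitary and $\theta$ has type $(1,0)$. We call $(E,D,H)$ a harmonic bundle if $(\bar\partial_H+\theta)^2=0$. In that case $(E,\bar\partial_H,\theta)$ is a Higgs bundle.

On K\"ahler manifolds, such metrics give the correspondence of Corlette, Donaldson, Hitchin and Simpson (\cite{Cor,Don,Hi,S1}). Jost and Yau (\cite{JY}) introduced astheno-K\"ahler metrics in order to carry the underlying Bochner formula over to Hermitian harmonic maps. Their method was applied to class VII surfaces by Carlson and Toledo (\cite{CT}), and flat bundles on surfaces were studied by L\"ubke (\cite{Lu}). Pan, Zhang and Zhang (\cite{PZZ}) proved that a simple flat bundle on any compact astheno-K\"ahler manifold is harmonic up to its determinant. Under further assumptions on $X$, they deduced a correspondence with poly-stable Higgs bundles. For other non-K\"ahler settings, see \cite{CW,CDM,HZ}.

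This leaves a basic question. Does non-abelian Hodge theory on these manifolds describe any objects that do not already live on algebraic varieties? For solvable monodromy it does, as the Hopf and Inoue surfaces show. On a K\"ahler manifold, every Zariski dense representation in a semisimple group comes virtually from a projective variety. This is the outcome of work of Mok, Zuo, Katzarkov, Eyssidieux and Campana--Claudon--Eyssidieux (\cite{Mok,Zuo,Ka,Ey,CCE}). It rests on energy minimizing maps into buildings and on the Albanese maps of spectral coverings. On an astheno-K\"ahler manifold the relevant harmonic map equation is not variational, and holomorphic $1$-forms need not come from a torus. Nevertheless, the following theorem holds. By a fibration we mean a surjective holomorphic map with connected fibres.

\begin{theorem}\label{main}
Let $X$ be a compact astheno-K\"ahler manifold, $G$ a connected complex semisimple group, and $\rho:\pi_1(X)\to G$ a Zariski dense representation. Then there are a finite \'etale covering $X'\to X$, a smooth modification $X''\to X'$, a fibration $f:X''\to Y$ onto a projective manifold of general type, and a representation $\rho_Y:\pi_1(Y)\to G$ such that
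\begin{equation}
\rho|_{\pi_1(X')}=\rho_Y\circ f_{*}.
\end{equation}
\end{theorem}

\begin{remark}
Compose $\rho$ with an irreducible representation of $G$. By Lemma \ref{parallel}, the Higgs bundle attached to it in \cite{PZZ} becomes, on $X''$, the pull-back of the Higgs bundle which the classical correspondence attaches to $\rho_Y$.
\end{remark}

We obtain the following consequences.

\begin{corollary}\label{cor1}
Let $X$ be a compact astheno-K\"ahler manifold and $A$ a general fibre of its algebraic reduction. Then $\rho(\pi_1(A))$ is virtually solvable for every $\rho:\pi_1(X)\to GL(r,\C)$. In particular, if $X$ has no non-constant meromorphic function, then every complex linear representation of $\pi_1(X)$ is virtually solvable.
\end{corollary}

\begin{corollary}\label{cor2}
Let $X$ be a compact astheno-K\"ahler manifold. If $\pi_1(X)$ is linear over $\C$ and has no infinite solvable normal subgroup, then a subgroup of finite index in $\pi_1(X)$ is the fundamental group of a projective manifold.
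\end{corollary}

\begin{remark}
For a cocompact lattice $\Gamma\subset SL(2,\C)$, the balanced threefold $SL(2,\C)/\Gamma$ has no non-constant meromorphic function. So the metric hypothesis cannot be dropped, nor replaced by the balanced condition. The Inoue surfaces show that ``solvable'' cannot be improved to ``nilpotent'' in Corollary \ref{cor1}. We do not classify the solvable groups which occur.
\end{remark}

The proof has three new ingredients. The first is a non-archimedean counterpart of \cite[Theorem 1.1]{PZZ}. The terms in its statement are defined in Section 3.

\begin{theorem}\label{building}
Let $(X,\omega)$ be a compact Hermitian manifold, $K$ a non-archimedean local field, and $\mathcal B$ the Bruhat--Tits building of $PGL(r,K)$. For every irreducible $\rho:\pi_1(X)\to GL(r,K)$, there is a $\rho$-equivariant Hermitian harmonic map $u:\tilde X\to\mathcal B$. If $\omega$ is astheno-K\"ahler, then $u$ is pluriharmonic.
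\end{theorem}

The derivative of $u$ gives holomorphic $1$-forms on a branched covering $Z$ of $X$. The second ingredient is that the real parts of holomorphic $1$-forms span a subspace of codimension at most one in $H^1(Z,\R)$ (Proposition \ref{codim}). For $Z=X$, compare Chiose and R\u asdeaconu (\cite{CR}).

When the codimension is one, this hyperplane may be irrational. Then only an infinite cyclic covering of $Z$ maps to a torus, and the fibres of that map need not be compact. The third ingredient deals with this. It is in the spirit of Simpson's Lefschetz theorem for the leaves of a single $1$-form (\cite{S2}). We say that a compact connected complex manifold \emph{has no K\"ahler quotient} if every meromorphic map from it to a compact K\"ahler manifold is constant.

\begin{theorem}\label{lefschetz}
Let $M$ be a compact connected complex manifold with no K\"ahler quotient. Let $\Psi:\tilde M\to\C^N$ be a holomorphic map with $\Psi\circ\gamma=\Psi+\per(\gamma)$ for $\gamma\in\pi_1(M)$. Suppose that there is a homomorphism $a:\pi_1(M)\to\Z$ such that $\per(\ker a)$ is contained in a lattice of $\C^N$. Then, for $x$ in a dense subset of $\tilde M$, the fibre $\Psi^{-1}(\Psi(x))$ is a connected complex submanifold.
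\end{theorem}

Once these results are available, we follow the scheme of Simpson, Zuo and Eyssidieux (\cite{S1,Zuo,Ey}). Boundedness at the finite places gives a variation of Hodge structure with discrete monodromy, and its period map gives meromorphic functions.

The plan is as follows. Section 2 collects the known results that we use. Section 3 proves Theorem \ref{building}. Section 4 studies $1$-forms on branched coverings, and Section 5 proves Theorem \ref{lefschetz}. In Section 6 we treat manifolds with no K\"ahler quotient, and in Section 7 we deduce Theorem \ref{main} and the corollaries.

\section{Preliminaries}

We put $d^c=\sqrt{-1}(\bar\partial-\partial)$. Let $g$ be a Gauduchon metric conformal to $\omega$ (\cite{Ga}). Up to a positive factor, the operator $h\mapsto dd^ch\wedge\omega^{n-1}/\omega^n$ is
\begin{equation}
Lh=\Delta_gh+\langle b,dh\rangle_g
\end{equation}
for a real $1$-form $b$. The Gauduchon condition says that $L^*1=0$, that is, $d^*b=0$. If $h$ is real and $Lh=0$, then $dd^ch$ is primitive, so that
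\begin{equation}\label{HR}
dd^c(dh\wedge d^ch)\wedge\omega^{n-2}=-(dd^ch)^2\wedge\omega^{n-2}=c_n|dd^ch|_\omega^2\,\omega^n,\qquad c_n>0.
\end{equation}

\subsection{Harmonic bundles}

\begin{theorem}[{\cite[Theorem 1.1]{PZZ}}]\label{pzz}
On a compact astheno-K\"ahler manifold, the flat bundle of an irreducible representation $\rho$ with $|\det\rho|=1$ carries a metric which makes it a harmonic bundle.
\end{theorem}

Indeed, the cited theorem gives a metric for which the trace-free part of $(\bar\partial_H+\theta)^2$ vanishes. A conformal change making $\det H$ flat removes the trace.

Harmonic bundles are preserved by tensor operations and holomorphic pull-back. If $(E,D,H)$ is harmonic and $|t|=1$, then $D_t=D_H+t\theta+\bar t\theta^*$ is flat. We write $E_t$ for the harmonic bundle $(E,D_t,H)$.

\begin{lemma}\label{parallel}
A flat section $s$ of a harmonic bundle on a compact connected complex manifold satisfies $D_Hs=0$ and $\theta s=\theta^*s=0$.
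\end{lemma}

\begin{proof}
We have $\partial_Hs=-\theta s$, $\bar\partial_Hs=-\theta^*s$ and $\partial_H\theta^*=0$. So the Levi form of $|s|^2$ on a $(1,0)$-vector $v$ is $2|\theta(v)s|^2+2|\theta(v)^*s|^2$. By the maximum principle, it vanishes.
\end{proof}

Apply this to $\End E$. We see that a direct summand $W$ of the flat bundle $E$ is a harmonic bundle, that $W_t$ is a direct summand of $E_t$, and that the flat endomorphisms of $W_t$ do not depend on $t$.

\subsection{K\"ahler quotients}

Fujiki's class $\mathcal C$ consists of the compact complex spaces bimeromorphic to compact K\"ahler manifolds. It is stable under products, subspaces, meromorphic images and generically finite coverings. It contains the compact K\"ahler spaces, and every space which is projective over one of its members (\cite{Fu,Va}).

Let $F$ be a compact connected complex manifold. Among the dominant meromorphic maps from $F$ to spaces of class $\mathcal C$, take one whose target has maximal dimension. After Stein factorization and modifications, it becomes a fibration $F\to Q$ onto a K\"ahler manifold, which we call the \emph{K\"ahler reduction}. Modifications do not change fundamental groups, and we often suppress them.

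If $F$ has no K\"ahler quotient and $M\to F$ is surjective and generically finite, then $M$ has no K\"ahler quotient. Indeed, a non-constant map $M\dashrightarrow Q$ would give a non-constant map from $F$ to a symmetric power of $Q$.

\begin{theorem}[{\cite[Th\'eor\`eme 1]{CCE}}]\label{cce}
Let $Q$ be a compact K\"ahler manifold, and let $\sigma$ be a Zariski dense representation of $\pi_1(Q)$ in a complex semisimple group, with torsion-free image. Then a modification of $Q$ has a fibration onto a projective manifold of general type such that $\sigma$ is finite on the fundamental group of the general fibre.
\end{theorem}

\begin{lemma}\label{descent}
Let $F\to Q$ be a fibration of compact complex manifolds with $Q$ K\"ahler, and let $F'$ be a general fibre. Let $\sigma:\pi_1(F)\to G$ be Zariski dense, where the identity component of $G$ is semisimple. If $\sigma(\pi_1(F'))$ is virtually solvable, then a modification of a finite \'etale covering of $F$ has a fibration onto a projective manifold of general type through which $\sigma$ factors.
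\end{lemma}

\begin{proof}
We first recall a standard fact. A representation with torsion-free image which is finite on the general fibre of a fibration of compact manifolds factors through the base. It is trivial on that fibre, so it descends over the regular values. Around a divisor in the base, some power of a small loop lifts to a small loop around a divisor upstairs. So the local monodromy has finite order, and is trivial.

The group $\sigma(\pi_1(F'))$ is normal in a Zariski dense subgroup of $G$ and is virtually solvable, so it is finite. By Selberg's lemma, pass to a finite \'etale covering on which the image of $\sigma$ is torsion-free and lies in $G^0$. The base of the Stein factorization is finite over $Q$, so it has a K\"ahler model. Descend $\sigma$ to this model, apply Theorem \ref{cce}, and descend again.
\end{proof}

\subsection{Closed $1$-forms on normal spaces}

For a compact connected normal complex space $Z$, put $\mathcal A(Z)=H^0(Z,\mathcal O/\C)$. We regard its elements as $1$-forms which are locally differentials of holomorphic functions. They have periods, and they can be pulled back by any holomorphic map. By the maximum principle,
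\begin{equation}
\operatorname{Re}:\mathcal A(Z)\longrightarrow H^1(Z,\R)
\end{equation}
is injective.

Let $Z'\to Z$ be a resolution. A closed holomorphic $1$-form on $Z'$ which vanishes along the fibres belongs to $\mathcal A(Z)$. Indeed, its local primitives, normalized to vanish on a given fibre, glue near that fibre, and they descend to $Z$ by normality.

\section{Proof of Theorem \ref{building}}

The building $\mathcal B$ is a locally compact $CAT(0)$ space. Put $\Gamma=\pi_1(X)$. Since $\rho$ is irreducible, $\Gamma$ fixes no point at infinity of $\mathcal B$. On $\tilde X\times\R$ consider the Riemannian metric
\begin{equation}
\hat g=e^{2t}\Big(g+\big(dt-\tfrac{1}{2n-1}\,b\big)^2\Big).
\end{equation}
Translations in $t$ are homotheties of $\hat g$. If $h$ does not depend on $t$, the formula for a conformal change gives $\Delta_{\hat g}h=e^{-2t}Lh$.

We call a map $u$ from an open subset of $\tilde X$ to $\mathcal B$ \emph{Hermitian harmonic} if $\hat u(x,t)=u(x)$ is harmonic, that is, locally energy minimizing, for $\hat g$. For smooth targets this is the equation of \cite{JY}; for its link with Weyl geometry, see \cite{Ko}. We use the following facts about harmonic maps $w,w'$ from Riemannian domains to $\mathcal B$ (\cite{GS,KS1,KS2}).

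\begin{enumerate}
\item[(a)] The equivariant Dirichlet problem is solvable on cocompact Lipschitz domains.
\item[(b)] The function $d^2(w,w')$ is subharmonic. For $p\in\mathcal B$ we have $\Delta d^2(w,p)\geq2|\nabla w|^2$, and $d(w,p)$ is subharmonic.
\item[(c)] The interior Lipschitz constant of $w$ is bounded by a constant times the square root of the energy. Locally uniform limits of harmonic maps are harmonic.
\item[(d)] Outside a closed set $S(w)$ of Hausdorff codimension at least two, $w$ maps locally into an apartment. On relatively compact subdomains there are Lipschitz functions $0\leq\psi_i\leq1$, vanishing near $S(w)$ and tending to $1$ off $S(w)$, with $\int|\nabla\psi_i||\nabla\nabla w|\to0$ (\cite[Theorem 6.4]{GS}).
\end{enumerate}

\subsection{Existence}

Fix $p\in\mathcal B$ and concentric coordinate balls $B_\delta\subset\tilde X$, $0<\delta\leq1$, with centre $x_0$, such that the $\Gamma$-translates of $\bar B_1$ are disjoint. Put $\Omega_\delta=\tilde X\setminus\Gamma B_\delta$. Fix a compact set $P\supset\bar B_1$ with $\Gamma P=\tilde X$, and an equivariant Lipschitz map $u_0$ equal to $p$ on $B_1$.

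\medskip

{\bf Step 1.} \emph{For $\delta\leq\frac14$ there is a continuous equivariant map $u_\delta$ which equals $p$ on $B_\delta$ and is Hermitian harmonic in the interior of $\Omega_\delta$.}

Choose a bounded Lipschitz domain $O\subset\Omega_\delta\times(-1,1)$ whose closure is a relative neighbourhood of $(P\cap\Omega_\delta)\times\{0\}$. There is $\kappa\in(0,1)$ with the following property. If $s$ is subharmonic on $O$, $s\leq A$ on $O$, and $s\leq A'\leq A$ on the part of $\partial O$ in $\partial\Omega_\delta\times\R$, then
\begin{equation}\label{two}
s\leq(1-\kappa)A+\kappa A'\qquad\text{on }(P\cap\Omega_\delta)\times\{0\}.
\end{equation}
This follows by comparison with a harmonic function and the strong maximum principle. The same $\kappa$ works for all translates of $O$ in $t$.

Let $w_T$ be the equivariant harmonic map on $\Omega_\delta\times[-T,T]$ with boundary values $u_0$. The number $m_T=\sup d(w_T,u_0)$ is finite, by (b) and the local boundedness of subsolutions. On the translates of $O$, the functions $d(w_T,p)$ and $d(w_T,u_0)$ differ by at most a constant $C$ independent of $T$. Apply (\ref{two}) to $\max(d(w_T,p),C)$, extended by $C$ for $|t|>T$. We get
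\begin{equation}
m_T\leq(1-\kappa)(m_T+C)+\kappa C+C,
\end{equation}
so $m_T\leq2C/\kappa$.

For $T'\geq T$ and $|\epsilon|\leq1$, consider $d^2(w_T(x,t),w_{T'}(x,t+\epsilon))$. This function is $\Gamma$-invariant, subharmonic, uniformly bounded, and zero on $\partial\Omega_\delta\times\R$. Iterating (\ref{two}), we see that it is $O((1-\kappa)^j)$ for $|t|\leq T-1-j$. Hence $w_T$ converges locally uniformly, as $T\to\infty$, to a harmonic map which does not depend on $t$. Barriers for $d(w_T,p)$ show that the limit takes the value $p$ continuously on $\partial B_\delta$. Extend it by $\gamma p$ on $\gamma B_\delta$.

\medskip

{\bf Step 2.} \emph{The numbers $R_\delta=\max_Pd(u_\delta,p)$ and the energies $E_\delta=\int_{\Omega_\delta/\Gamma}|\nabla u_\delta|^2$ are bounded as $\delta\to0$.}

Choose $\chi\in C_c^\infty(\tilde X)$ with $\chi\geq0$, $\chi=1$ on $B_1$ and $\sum_\gamma\chi\circ\gamma=1$. Then $\chi=0$ on the other translates of $B_1$. The function $d^2(u_\delta,p)$ is continuous, vanishes on $B_\delta$, and is $L$-subharmonic in the interior of $\Omega_\delta$. So it is $L$-subharmonic near the support of $\chi$, and (b) gives
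\begin{equation}
2E_\delta\leq\int_{\tilde X}d^2(u_\delta,p)\,L^*\chi .
\end{equation}
Since $\sum_\gamma(L^*\chi)\circ\gamma=L^*1=0$, the right side is the integral, over a fundamental domain in $P$, of the finite sum
\begin{equation}
\sum_\gamma\big(d^2(u_\delta(x),\gamma^{-1}p)-d^2(u_\delta(x),p)\big)(L^*\chi)(\gamma x).
\end{equation}
Therefore $E_\delta\leq C(1+R_\delta)$, with $C$ independent of $\delta$.

Apply the maximum principle to $d(u_\delta,\gamma p)$ on the balls $\gamma B_1$ which meet $P$. It gives a point $x_\delta$ in a fixed compact subset of $\Omega_1$ such that $y_\delta=u_\delta(x_\delta)$ satisfies $d(y_\delta,p)\geq R_\delta-C$. As $\Omega_1$ is connected, (c) gives
\begin{equation}
d(\gamma y_\delta,y_\delta)\leq C_\gamma(1+R_\delta)^{1/2}\qquad\text{for every }\gamma\in\Gamma.
\end{equation}
If $R_\delta$ were unbounded, a subsequence of $y_\delta$ would converge to a point at infinity. By the last inequality, this point would be fixed by $\Gamma$, which is impossible.

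\medskip

{\bf Step 3.} By (c), a subsequence of $u_\delta$ converges off $\Gamma x_0$ to an equivariant Hermitian harmonic map $u$. It is bounded on $P$ and has finite energy. The set $\{x_0\}\times\R$ has codimension at least four, so $\hat u$ is of class $W^{1,2}$ across it. On a small ball, let $w$ be the harmonic map with the same boundary values as $\hat u$. Then $d^2(\hat u,w)$ is bounded, subharmonic off a polar set, and zero on the boundary. So it vanishes, and $u$ is Hermitian harmonic everywhere.

\subsection{Pluriharmonicity}

By (d), there is a closed set $S\subset X$ of Hausdorff codimension at least two, outside which $u$ maps locally into an apartment $\{h\in\R^r:\sum h_j=0\}$. Its coordinates $h_j$ satisfy $Lh_j=0$, and they are defined up to a permutation and additive constants. We call $u$ \emph{pluriharmonic} if $dd^ch_j=0$ for all $j$.

Suppose that $\omega$ is astheno-K\"ahler. We adapt the argument of \cite[Section 7]{GS}. The form $e=\sum dh_j\wedge d^ch_j$ is well defined and bounded on $X\setminus S$. On the regular set of $\hat u$ we have
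\begin{equation}
\tfrac12\Delta_{\hat g}|\nabla\hat u|^2\geq|\nabla\nabla\hat u|^2-C|\nabla\hat u|^2 .
\end{equation}
Multiply this by $\psi_i\zeta^2$, where $\zeta$ is a test function and $\psi_i$ is as in (d), and integrate by parts. This shows that $\nabla\nabla\hat u\in L^2_{loc}$. Hence $d^ce$ and $dd^ce$ are integrable.

Because $e$ is bounded and $\mathcal H^{2n-1}(S)=0$, we have $d^c[e]=[d^ce]$ as currents. Because $|d^ce|\leq C(1+|\nabla\nabla\hat u|)|\nabla\hat u|$, integration by parts on $\tilde X\times\R$ leaves only the error $\int|\nabla\psi_i||d^ce|$. Here $d^ce$ is a sum of products of first and second derivatives of the $h_j$, and $dd^ch_j$ differs from a component of $\nabla\nabla\hat u$ by bounded terms. To control those bounded terms, note that $\nabla\hat u\in W^{1,2}_{loc}$ by the above, since $\mathcal H^{2n-1}(S)=0$. So the $h_j$, and with them $\hat u$, have square integrable second derivatives, and we may also argue as follows. The $(1,1)$-forms $dd^ch_j$ are, on $\tilde X\times\R$, the exterior derivatives of the $1$-forms $d^ch_j=\hat J\,dh_j$, for a fixed smooth endomorphism $\hat J$. Thus $d^ce=\beta_1+\beta_2$, where $\beta_1$ is a smooth contraction of $\nabla\nabla\hat u\otimes\nabla\hat u$ and $\beta_2$ is a smooth contraction of $\nabla\hat u\otimes\nabla\hat u$. The form $\beta_2$ is bounded and has integrable derivatives off $S$, so $d[\beta_2]=[d\beta_2]$. The form $d\beta_1=dd^ce-d\beta_2$ is then integrable, and (d) gives $d[\beta_1]=[d\beta_1]$. Therefore $dd^c[e]=[dd^ce]$, and by (\ref{HR}),
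\begin{equation}
c_n\int_{X\setminus S}\sum_j|dd^ch_j|^2\,\omega^n=\int_Xe\wedge dd^c\omega^{n-2}=0 .
\end{equation}
This completes the proof of Theorem \ref{building}. \hfill$\Box$

\medskip

As in the K\"ahler case (\cite{Ka,Ey}), the map $u$ has a spectral covering.

\begin{prop}\label{spectral}
Let $u$ be pluriharmonic. There are a finite surjective map $\pi:Z\to X$, with $Z$ normal and connected, and forms $\eta_1,\dots,\eta_r\in\mathcal A(Z)$ with the following property. Let $M\to Z$ be a holomorphic map from a complex manifold. Then the map $\tilde M\to\mathcal B$ induced by $u$ is constant along every smooth path on which all the $\eta_j$ vanish.
\end{prop}

\begin{proof}
The elementary symmetric functions $s_k$ of the forms $\partial h_j$ are bounded holomorphic sections of $\operatorname{Sym}^k\Omega^1_X$ on $X\setminus S$. They extend to $X$, since $\mathcal H^{2n-1}(S)=0$ (\cite{Sh}). The $r$-tuples $(\xi_1,\dots,\xi_r)$ of covectors whose symmetric functions are the $s_k$ form an analytic space. This space is finite over $X$, and it maps onto $X$ because $X\setminus S$ is dense. Let $Z$ be the normalization of a component dominating $X$.

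On a resolution of $Z$, the tautological $1$-forms $\eta_j$ vanish along the fibres. They are closed, because on an open set they are pull-backs of the $\partial h_j$. So $\eta_j\in\mathcal A(Z)$.

The function $|v|_u=(\sum|\xi_j(v)|^2)^{1/2}$ is continuous on $TX$. For a smooth path $c$ which avoids $S$,
\begin{equation}
d\big(u(c(0)),u(c(1))\big)\leq2\int|c'|_u .
\end{equation}
Almost all small local translates of a path avoid $S$, so this holds for every smooth path. Finally, for $v\in TM$ the numbers $\eta_j(v)$ are the values of the $\xi_j$ on the image of $v$ in $TX$. This can be checked on a manifold which dominates $M$ and maps to the resolution of $Z$.
\end{proof}

\section{Holomorphic $1$-forms on branched coverings}

In this section $\omega$ is astheno-K\"ahler, and $\pi:Z\to X$ is finite and surjective, with $Z$ normal and connected. The form $\pi^*\omega$ is degenerate, so the Bochner formula cannot be integrated directly.

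\begin{prop}\label{codim}
The image of $\operatorname{Re}:\mathcal A(Z)\to H^1(Z,\R)$ has codimension at most one.
\end{prop}

\begin{proof}
Let $\Sigma\subset X$ be the branch divisor and $\Sigma_2$ its singular set. Put $Z^*=\pi^{-1}(X\setminus\Sigma)$, with the metric $\pi^*g$. We write $\pi_*$ for the sum over the sheets. Since $\Sigma$ has capacity zero, there are cut-off functions $\chi_k$ on $X$ which vanish near $\Sigma$, tend to $1$ off $\Sigma$, and satisfy $\|d\chi_k\|_{L^2}\to0$.

Let $\alpha\in H^1(Z,\R)$. Cover $X$ by balls $U_i$ so small that $\alpha$ is trivial on $\pi^{-1}(U_i)$, and take a partition of unity $\{\varrho_i\}$. On the preimage of $U_i$ in $\tilde Z$, choose a locally constant function $c_i$ with $c_i\circ\gamma=c_i+\alpha(\gamma)$. We make these choices linear in $\alpha$. Put $h_0=\sum c_i\,\pi^*\varrho_i$. Locally $h_0$ is the pull-back of a smooth function on $X$, so $dh_0$ and $Lh_0$ are bounded on $Z^*$. It is enough to show that $\alpha$ lies in the image of $\operatorname{Re}$ under the single linear condition
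\begin{equation}\label{degree}
\int_{Z^*}Lh_0=0 .
\end{equation}

{\bf Step 1.} \emph{There is a bounded $\phi\in W^{1,2}(Z^*)$ with $L(h_0+\phi)=0$.}

By truncation and multiplication by $\chi_k$, the space $C_c^\infty(Z^*)$ is dense in $W^{1,2}(Z^*)$. For $\phi\in W^{1,2}(Z^*)$, the function $(\pi_*\phi^2)^{1/2}$ lies in $W^{1,2}(X)$, with norm at most that of $\phi$. Hence $W^{1,2}(Z^*)$ embeds in $L^p$ for some $p>2$, and so compactly in $L^2$. Since $Z^*$ is connected, the Poincar\'e inequality holds. Consider
\begin{equation}
q(\phi,\psi)=\int_{Z^*}\langle d\phi,d\psi\rangle-\psi\,\langle b,d\phi\rangle .
\end{equation}
As $d^*b=0$, we have $q(\phi,\phi)=\|d\phi\|^2_{L^2}$ and $q(\phi,1)=0$. The Lax--Milgram theorem and (\ref{degree}) give a solution of $L\phi=-Lh_0$, which is smooth on $Z^*$. The function $v=(1+\pi_*\phi^2)^{1/2}$ lies in $W^{1,2}(X)$ and satisfies $Lv\geq-C$ off $\Sigma$, hence weakly on $X$. So $v$ is bounded. Put $h=h_0+\phi$.

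\medskip

{\bf Step 2.} \emph{The function $h$ is smooth over $X\setminus\Sigma_2$.}

Near a point over $\Sigma\setminus\Sigma_2$, the space $Z$ is smooth and $\pi(w,z')=(w^m,z')$. Put $\Theta=\pi^*\omega^{n-1}$, and let $\psi$ be a test function in these coordinates. Integrate $\int\chi_k\psi\,dd^ch\wedge\Theta=0$ by parts twice. This gives
\begin{equation}
\Big|\int\chi_k\,h\,dd^c(\psi\Theta)\Big|\leq C\|d\chi_k\|\,\big(1+\|dh\|+\|d\psi\|\big),
\end{equation}
where the $L^2$ norms are taken for $\pi^*\omega$ and are finite. Hence $dd^ch\wedge\Theta=0$ in the sense of distributions.

Let $e_1,\dots,e_n$ be a unitary frame of $(1,0)$-vectors on $X$. The vector fields $Y_i=w^{m-1}e_i$ are smooth in $(w,z')$. Over the smooth functions, they generate the same module as $\partial_w$ and the $w^{m-1}\partial_{z'_j}$. Up to a smooth positive factor, the equation is $\sum_i\partial\bar\partial h(Y_i,\bar Y_i)=0$. Its operator is the sum of the squares of the real and imaginary parts of the $Y_i$, plus a smooth real vector field. Repeated brackets with $\partial_w$ produce every $\partial_{z'_j}$. So $h$ is smooth by H\"ormander's theorem (\cite{Ho}).

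\medskip

{\bf Step 3.} \emph{We have $dd^ch=0$ on $Z^*$.}

Let $N_\delta$ be the $\delta$-neighbourhood of $\Sigma_2$. Choose $\xi_\delta$ on $X$ equal to $0$ on $N_\delta$ and to $1$ outside $N_{2\delta}$, with $|\nabla^j\xi_\delta|\leq C\delta^{-j}$ for $j\leq2$. Let $\nu$ be the measure with density $\pi_*|dh|^2$. By Step 2, (\ref{HR}) and $dd^c\omega^{n-2}=0$,
\begin{equation}\label{cut}
c_n\int_{Z^*}\xi_\delta|dd^ch|^2\,\omega^n=\int_{Z^*}dh\wedge d^ch\wedge dd^c(\xi_\delta\omega^{n-2})\leq C\delta^{-2}\nu(N_{2\delta}).
\end{equation}

Over a small ball in $X$, choose single-valued branches of $h$. The function $\pi_*h^2$ is bounded and $L$-subharmonic, and its Riesz measure is at least $2\nu$. So the Green potential of $\nu$ is locally bounded. This gives, uniformly in $x$,
\begin{equation}\label{green}
\sum_{\delta=2^{-j}}\delta^{2-2n}\,\nu(B(x,3\delta))\leq C .
\end{equation}
Locally, $\Sigma_2$ is contained in an analytic set $A$ of pure codimension two. By Lelong's inequality, $\mathcal H^{2n-4}(A\cap B(y,3\delta))\geq c\,\delta^{2n-4}$ for $y\in N_{2\delta}$. Integrating (\ref{green}) over $x\in A$, and using a finite cover of $X$, we find
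\begin{equation}
\sum_{\delta=2^{-j}}\delta^{-2}\nu(N_{2\delta})<\infty .
\end{equation}
So the right side of (\ref{cut}) tends to zero along $\delta=2^{-j}$.

\medskip

Being locally bounded, $h$ extends to a multivalued pluriharmonic function on a resolution of $Z$. It is single-valued near each fibre of the resolution, hence constant on that fibre. Therefore $2\partial h\in\mathcal A(Z)$, and its real part has class $\alpha$.
\end{proof}

\begin{corollary}\label{lattice}
There is a homomorphism $a:\pi_1(Z)\to\Z$ such that the periods of $\ker a$ form a lattice in $\mathcal A(Z)^*$.
\end{corollary}

\begin{proof}
By duality, the period map $H_1(Z,\R)\to\mathcal A(Z)^*$ is surjective, and its kernel has dimension at most one. If the kernel is zero, take $a=0$. Otherwise take an integral class $a$ which does not vanish on the kernel.
\end{proof}

\section{Proof of Theorem \ref{lefschetz}}

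Let $\Lambda$ be a lattice containing $\per(\ker a)$. If $a=0$, then $\Psi$ descends to a map $M\to\C^N/\Lambda$, so it is constant. We may therefore assume that $a$ is surjective.

Let $\hat M=\tilde M/\ker a$, and let $\tau$ generate its deck group. Then $\Psi$ induces $f:\hat M\to\C^N/\Lambda$, with $f\circ\tau=f+\lambda$ for some $\lambda$. Let $T$ be the smallest closed complex subgroup containing $\lambda$. The induced map $M\to(\C^N/\Lambda)/T$ is constant. So, after a translation, we have
\begin{equation}
f:\hat M\longrightarrow T,\qquad f\circ\tau=f+\lambda .
\end{equation}
Since $\hat M$ is connected, so is $T$. We may assume that $q=\dim T>0$. A non-empty closed analytic subset of $T$ which is invariant under $\lambda$ is equal to $T$, because its stabilizer is a closed complex subgroup.

Fix a smooth function $\varphi:\hat M\to\R$ with $\varphi\circ\tau=\varphi+1$. It is proper. For a compact complex space $Z$ with a map to $M$, put $\hat Z=Z\times_M\hat M$. A \emph{leaf} of $Z$ is a connected component of a fibre of $f:\hat Z\to T$. Let $\NC(Z)\subset\hat Z$ be the union of the non-compact leaves, that is, of those on which $\varphi$ is unbounded.

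\begin{lemma}\label{closed}
The set $\NC(Z)$ is closed. If it is empty, then the oscillation of $\varphi$ on the leaves of $Z$ is uniformly bounded.
\end{lemma}

\begin{proof}
Let $x_i\to x$, where the oscillation of $\varphi$ on the leaf of $x_i$ is infinite or tends to infinity. Fix $R>0$. For large $i$, that leaf contains a path from $x_i$ on which $|\varphi-\varphi(x_i)|\leq R$, with equality at the end. A Hausdorff limit of these paths is a connected subset of the leaf of $x$, with oscillation at least $R$. So $x\in\NC(Z)$. Both assertions follow, the second after translating by powers of $\tau$.
\end{proof}

Let $N$ be a compact connected complex manifold with a map to $M$, and let $k$ be the generic rank of $f$ on $\hat N$. Let $N^c\subset N$ be the locus where the rank is less than $k$, and put $\Theta=f(\hat N^c)$. This is a countable union of locally closed complex submanifolds of dimension less than $k$.

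We call a point or a path in $\hat N$ \emph{ordinary} if its image avoids $\Theta$. The other points lie in a countable union of submanifolds of real codimension at least two. So ordinary points are dense, and a path between two ordinary points can be approximated by ordinary paths. Fix a Hermitian metric on $N$ and a flat metric on $T$. A path in $\hat N\setminus\hat N^c$ is \emph{horizontal} if it is orthogonal to $\ker df$.

\begin{lemma}\label{transport}
Suppose that $\NC(N^c)=\emptyset$.
\begin{enumerate}
\item On every horizontal path $y$, the oscillation of $\varphi$ is at most $C(1+\operatorname{length}(f\circ y))$.
\item Either $\NC(N)=\hat N$, or $\NC(N)$ is contained in a nowhere dense $\tau$-invariant closed analytic subset of $\hat N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C_0$ bound the oscillation on the leaves of $N^c$. It suffices to show that the oscillation is less than $C_0+1$ when $f\circ y$ is short enough. Otherwise there are horizontal paths $y_i$, in a fixed compact set, with oscillation $C_0+1$ and $\operatorname{length}(f\circ y_i)\to0$. A Hausdorff limit of the $y_i$ is a connected subset of a fibre, with the same oscillation. Outside any neighbourhood of $\hat N^c$, the length of $y_i$ tends to zero. So the limit lies in $\hat N^c$. This contradicts the choice of $C_0$.

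(2) Near each $x\notin\hat N^c$, the map $f$ is a submersion onto a germ of submanifold of dimension $k$. Let $\mathcal R^*$ be the set of pairs $(x,y)$ of points of $\hat N\setminus\hat N^c$ which have the same image and the same germ. It is open in the fibre product of $\hat N\setminus\hat N^c$ with itself over $T$, and it is closed there by the identity theorem. It is a manifold, and the first projection is a submersion.

Let $c$ be an ordinary path and $(c(0),y_0)\in\mathcal R^*$. There is a unique horizontal path $y$ from $y_0$ with $(c(s),y(s))\in\mathcal R^*$. It is defined for all $s$. Indeed, it stays in a compact set by (1), and it cannot approach $\hat N^c$ because $f\circ c$ avoids $\Theta$. These paths trivialize $\mathcal R^*$ over $c$. Since the diagonal is a continuous section, they carry the leaf of $c(0)$ onto the leaf of $c(1)$.

Every ordinary point is joined to a $\tau$-translate of a fixed one by an ordinary path of bounded length. By (1), either all ordinary leaves are non-compact, or their oscillation is uniformly bounded. In the first case $\NC(N)=\hat N$, by Lemma \ref{closed}.

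In the second case, let $\mathcal R$ be the closure of the components of $\mathcal R^*$ which meet the diagonal. It is a union of irreducible components of $\hat N\times_T\hat N$. A pair $(x,y)$ in these components of $\mathcal R^*$, with $x$ ordinary, can be joined to the diagonal over an ordinary path. So $x$ and $y$ lie on the same leaf. It follows that $|\varphi(x)-\varphi(y)|$ is bounded on $\mathcal R$, and both projections of $\mathcal R$ are proper. Hence
\begin{equation}
A=\hat N^c\cup\operatorname{pr}_2\big(\mathcal R\cap\operatorname{pr}_1^{-1}(\hat N^c)\big)
\end{equation}
is closed, analytic and $\tau$-invariant. It contains no ordinary point, so it is nowhere dense.

If $I$ is an irreducible component of a fibre and $I\not\subset\hat N^c$, then $I\times I\subset\mathcal R$, so $I$ is compact. If $I$ misses $\hat N^c$, it is a whole leaf. If $I$ meets $\hat N^c$, it lies in $A$. Therefore $\NC(N)\subset A$.
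\end{proof}

\begin{lemma}\label{all}
Let $Z\subset M$ be a closed analytic subset with $\NC(Z)\neq\emptyset$. Then $f(\NC(Z))=T$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is minimal among the closed analytic subsets which have a non-compact leaf. We first show that $\NC(Z)=\hat Z$.

Let $N$ be a resolution of an irreducible component of $Z$. A nowhere dense analytic subset of $N$ maps into a proper analytic subset of $Z$, so its leaves are compact. By Lemma \ref{transport}, $\NC(N)$ is either all of $\hat N$ or empty. If it is all of $\hat N$ for some component, then $Z$ equals that component by minimality, and $\NC(Z)=\hat Z$.

Otherwise, let $N$ now denote the disjoint union of these resolutions. All its leaves are compact. By \cite{Ca}, $f$ has a Stein factorization $\hat N\to\hat V\to T$, where the first map is proper with connected fibres and the second has discrete fibres. The quotient $V=\hat V/\tau$ is a compact complex space. The image $\mathcal G$ of $\hat N\times_{\hat Z}\hat N$ in $\hat V\times\hat V$ is closed and analytic, and both its projections are finite. The leaves of $Z$ correspond to the classes of the equivalence relation generated by $\mathcal G$. The non-compact leaves correspond to the infinite classes.

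Let $V_m\subset V$ be the set of points whose class has at least $m$ elements. For such a point, $m$ elements of its class are reached in at most $m$ steps of $\mathcal G$. So $V_m$ is constructible. The closures of the $V_m$ decrease, so they stabilize at an analytic set $V_\infty$. By Baire's theorem, $\bigcap V_m$ is dense in $V_\infty$. It is also closed, by Lemma \ref{closed}, so it equals $V_\infty$. Hence $\NC(Z)$ is analytic. By minimality, $\NC(Z)=\hat Z$ in this case too.

Next, let $J$ be the image under $f$ of the compact set $\hat Z\cap\{\varphi=0\}$. Take $t\in f(\hat Z)$ and a leaf over $t$. Suppose that $\varphi$ is unbounded above on it; the other case is symmetric. The leaf then meets $\{\varphi=j\}$ for all large integers $j$, so $t-j\lambda\in J$ for all large $j$. In the compact group $T$, the point $t$ is a limit point of this sequence. So $t\in J$.

Thus $f(\hat Z)$ is the image of a compact subset of $\hat Z$. By Kuhlmann's theorem that semi-proper holomorphic maps have analytic image (\cite{Ku}), it is a closed analytic subset of $T$. It is invariant under $\lambda$, so it equals $T$.
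\end{proof}

\begin{proof}[Proof of Theorem \ref{lefschetz}]
We first show that $M$ has a non-compact leaf. Otherwise, take the Stein factorization $\hat M\to\hat V\to T$, and put $V=\hat V/\tau$. Then $M$ maps onto the compact normal space $V$, which has positive dimension. Cover $V$ by finitely many open sets $V_i$ which lift to $\hat V$, are finite over balls $U_i\subset T$, and carry smooth strictly plurisubharmonic functions $\psi_i$. Choose $\chi_i\in C_c^\infty(U_i)$ such that the sets $\{\chi_i\circ f\neq0\}\subset V_i$ still cover $V$. If $\omega_T$ is a flat K\"ahler form, then
\begin{equation}
dd^c\big((\chi_i\circ f)^2\psi_i\big)\geq\tfrac12(\chi_i\circ f)^2dd^c\psi_i-Cf^*\omega_T .
\end{equation}
So $f^*\omega_T+\epsilon\sum dd^c((\chi_i\circ f)^2\psi_i)$ is a K\"ahler form on $V$ for small $\epsilon>0$ (compare \cite{Va}). This contradicts the hypothesis on $M$.

By Lemma \ref{all}, $f$ is surjective, so its generic rank is $q$. We use the notation above with $N=M$. The set $\Theta=f(\hat M^c)$ has measure zero, so Lemma \ref{all} gives $\NC(M^c)=\emptyset$. Since $f(\NC(M))=T$, Lemma \ref{transport}(2) gives $\NC(M)=\hat M$.

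There is $\delta>0$ such that every leaf of $M$ contains a point at distance at least $\delta$ from $\hat M^c$. Otherwise, the limiting argument of Lemma \ref{closed} would produce a non-compact leaf of $M^c$. Regard $\Psi$ as a map to the universal covering $\C^q$ of $T$. By the compactness of $M$ and the implicit function theorem, there is $\epsilon>0$ with the following property:
\begin{equation}\label{section}
\begin{gathered}
\text{every component of every fibre $\Psi^{-1}(t)$ meets}\\
\text{a continuous section of $\Psi$ defined on the ball $B(t,\epsilon)$.}
\end{gathered}
\end{equation}

Call a point or a path in $\C^q$ ordinary if it avoids the preimage of $\Theta$. By Lemma \ref{transport}(1), horizontal lifting trivializes $\Psi$ over every ordinary path. So ordinary loops based at $t$ permute the components of $\Psi^{-1}(t)$. This action is transitive, because any two points of $\Psi^{-1}(t)$ are joined in $\tilde M$ by a path lying over an ordinary loop.

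By (\ref{section}), an ordinary loop of diameter less than $\epsilon$ acts trivially. Given any ordinary loop, fill it by a disc in $\C^q$, and subdivide the disc by a fine grid. After a generic perturbation, all edges of the grid are ordinary. The loop is then a product of conjugates of small ordinary loops, so it acts trivially too. Hence every ordinary fibre of $\Psi$ is connected. These fibres are smooth, and their union is dense.
\end{proof}

\section{Manifolds with no K\"ahler quotient}

From now on $X$ is astheno-K\"ahler. Let $F$ be a compact connected complex manifold with a holomorphic map to $X$. We call $F$ \emph{admissible} if semisimple complex representations of $\pi_1(X)$ pull back to semisimple representations of $\pi_1(F)$. This property passes to finite \'etale coverings of $F$. By Clifford's theorem, it also passes to the general fibre of a fibration of $F$. A representation is \emph{strongly irreducible} if it is irreducible on every subgroup of finite index.

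\begin{lemma}\label{integral}
Suppose that $F$ has no K\"ahler quotient. Let $\rho:\pi_1(X)\to GL(r,\C)$ be irreducible, and let $W$ be a strongly irreducible subrepresentation of its pull-back to $F$. Then the traces of $\pi_1(F)$ on $\End W$ are algebraic integers.
\end{lemma}

\begin{proof}
Both $\rho$ and $W$ are defined over a finitely generated field. If one of the traces is not an algebraic integer, this field embeds in a finite extension $K$ of some $\mathbb Q_p$ so that the trace has absolute value greater than one. So it suffices to show that $\pi_1(F)$ acts on $\End W$ with bounded image, for every such embedding.

Let $u$ be given by Theorem \ref{building}, and let $Z$ be given by Proposition \ref{spectral}. Let $M$ be a resolution of a component of $F\times_XZ$ which dominates $F$. Then $M$ has no K\"ahler quotient, and the image $\Pi$ of $\pi_1(M)$ has finite index in $\pi_1(F)$.

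Integrating the forms in $\mathcal A(Z)$ gives a map $\Psi:\tilde M\to\mathcal A(Z)^*$. By Corollary \ref{lattice}, Theorem \ref{lefschetz} applies to it. So some fibre of $\Psi$ is a connected submanifold. This fibre is preserved by the commutator subgroup of $\pi_1(M)$, and $u$ is constant on it by Proposition \ref{spectral}. Hence $\rho([\Pi,\Pi])$ fixes a point of $\mathcal B$. It lies in $SL(r,K)$, so it is bounded.

Since $W$ is strongly irreducible, the identity component of the Zariski closure of $\Pi$ acts irreducibly on $W$. It is therefore reductive with scalar centre, and $[\Pi,\Pi]$ acts absolutely irreducibly on $W$. The $\mathcal O_K$-span of the image of $[\Pi,\Pi]$ is thus a lattice in $\End W$. This lattice is invariant under conjugation by $\Pi$. So $\Pi$, and hence $\pi_1(F)$, acts on $\End W$ with bounded image.
\end{proof}

\begin{prop}\label{core}
Suppose that $F$ is admissible and has no K\"ahler quotient. Then $\rho(\pi_1(F))$ is virtually solvable for every $\rho:\pi_1(X)\to GL(r,\C)$.
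\end{prop}

\begin{proof}
By passing to composition factors, we may assume that $\rho$ is irreducible. Replace $F$ by a finite \'etale covering so that $\rho(\pi_1(F))$ has connected Zariski closure. The pull-back of $\rho$ is then a direct sum of strongly irreducible representations. Let $W$ be one of them. We show that $\dim W=1$.

Twisting by a positive character does not change $U=\End W$, so we may assume that $|\det\rho|=1$. By Theorem \ref{pzz}, $\rho$ is the monodromy of a harmonic bundle $E$. By Lemma \ref{parallel}, $W$ is a harmonic direct summand of the pull-back of $E$.

Irreducibility is an open condition, so $E_t$ is irreducible for $t$ near $1$. For such $t$, the summand $W_t$ is semisimple because $F$ is admissible. On every finite \'etale covering of $F$ it has the same flat endomorphisms as $W$. So $W_t$ is strongly irreducible. By Lemma \ref{integral}, the traces of $U_t=\End W_t$ are algebraic integers. They depend continuously on $t$, so they are constant. Hence $U_t\cong U$ for $t$ near $1$.

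We now argue as in \cite[Lemma 4.1]{S1}. Take $t$ of infinite order, and a flat isomorphism $\Phi:U\to U_t$. By Lemma \ref{parallel}, $\Phi$ is $D_H$-parallel, $\Phi\theta=t\theta\Phi$ and $\Phi\theta^*=\bar t\theta^*\Phi$. The unitary part of $\Phi$ has the same properties. Its eigenbundles give an orthogonal parallel grading $U=\bigoplus U^p$ with $\theta(U^p)\subset U^{p-1}\otimes\Omega^1_F$. So $U$ is a polarized complex variation of Hodge structure.

The traces of $U$ are algebraic and lie in a finitely generated field, so they generate a number field. Extend each embedding of this field to an automorphism $\sigma$ of $\C$. The argument above applies equally to $\rho^\sigma$ and $W^\sigma$. So $\mathbb U=\bigoplus_\sigma U^\sigma$ is a semisimple polarized variation of Hodge structure, with traces in $\Z$. The trace form is non-degenerate on the algebra spanned by its monodromy group $\Gamma_{\mathbb U}$. Hence $\Gamma_{\mathbb U}$ is discrete.

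After a further finite \'etale covering, $\Gamma_{\mathbb U}$ is torsion-free. The period map is then a holomorphic map $F\to\Gamma_{\mathbb U}\backslash\mathcal D$ of complex manifolds, and its image is a compact horizontal subvariety. The Griffiths line bundle has positive curvature in horizontal directions (\cite{Gr}). On a resolution of the image, it is therefore semi-positive everywhere and positive at some point. By Siu's theorem (\cite{Siu}), the image is Moishezon. Since $F$ has no K\"ahler quotient, the image is a point.

So $\Gamma_{\mathbb U}$ is both unitary and discrete, hence finite. A subgroup of finite index in $\pi_1(F)$ then acts on $W$ by scalars, and $\dim W=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{prop}\label{induction}
Let $F$ be admissible, and let $F'$ be a general fibre of its K\"ahler reduction $p:F\to Q$. Then $\rho(\pi_1(F'))$ is virtually solvable for every $\rho:\pi_1(X)\to GL(r,\C)$.
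\end{prop}

\begin{proof}
We use induction on $\dim F$. If $Q$ is a point, this is Proposition \ref{core}. So we assume that $\dim F'<\dim F$.

Consider the countably many sheaves
\begin{equation}
\mathcal T=\operatorname{Sym}^l\big((\Omega^d_{F/Q})^{\otimes m}\big).
\end{equation}
The image of $\pi_1(F')$ does not depend on the smooth fibre chosen. So we may take $F'=p^{-1}(y)$ with $y$ very general. Then every $p_*\mathcal T$ is locally free at $y$, with fibre $H^0(F',\mathcal T|_{F'})$, and the evaluation map $p^*p_*\mathcal T\to\mathcal T$ attains its generic rank on $F'$.

Suppose that $\rho(\pi_1(F'))$ is not virtually solvable. The quotient of its Zariski closure by the radical then has positive dimension. The manifold $F'$ is admissible. Apply the induction hypothesis and Lemma \ref{descent} to it and to this quotient. We find a finite Galois \'etale covering $F''\to F'$, and a dominant meromorphic map from $F''$ to a manifold of general type of dimension $d>0$.

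Pulling back pluricanonical forms, we obtain non-zero sections $s_0,s_1$ of some $(\Omega^d_{F''})^{\otimes m}$ whose ratio is a non-constant meromorphic function. Expand the product over the Galois group,
\begin{equation}
\prod_\gamma(\gamma^*s_1-z\,\gamma^*s_0)=\sum_jc_jz^j .
\end{equation}
The $c_j$ are sections of one of the bundles $\mathcal T|_{F'}$, and they are pointwise proportional. Some ratio $c_i/c_j$ is non-constant, since otherwise $s_1/s_0$ would take only finitely many values.

The kernel of the evaluation map defines a meromorphic map over $Q$ from $F$ to a relative Grassmannian of $p_*\mathcal T$. The image is projective over $Q$, so it lies in the class $\mathcal C$. At a general point $x\in F'$, the kernel contains the non-zero section $c_i-(c_i/c_j)(x)\,c_j$. This section does not vanish at general points, so the map is not constant on $F'$. Its image therefore has dimension greater than $\dim Q$. This contradicts the definition of the K\"ahler reduction.
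\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Embed $G$ in some $GL(r,\C)$. The manifold $X$ is admissible, so by Proposition \ref{induction}, $\rho$ is virtually solvable on the general fibre of the K\"ahler reduction of $X$. The theorem now follows from Lemma \ref{descent}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Finite \'etale coverings of $X$ are astheno-K\"ahler. Pass to one on which $\rho$ has connected Zariski closure, and apply Theorem \ref{main} to the representation $\bar\rho$ obtained by dividing by the radical. Meromorphic functions on $X'$ are algebraic over those on $X$. So they are constant on each component of the preimage of $A$, and these components map to points of $Y$. Hence $\bar\rho$ is trivial on a subgroup of finite index in $\pi_1(A)$, and $\rho$ is solvable on that subgroup.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Take a faithful representation of $\pi_1(X)$. The intersection of $\pi_1(X)$ with the radical of its Zariski closure is solvable and normal, hence finite. So a torsion-free subgroup of finite index embeds as a Zariski dense subgroup of a connected semisimple group. Apply Theorem \ref{main} to this embedding. The map $f_*:\pi_1(X')\to\pi_1(Y)$ is surjective because $f$ has connected fibres. It is injective because $\rho_Y\circ f_*$ is injective.
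\end{proof}

\end{document}
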